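\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,booktabs,textcomp}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
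\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msF}{\mathsf{F}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title[Superrigid Fano threefolds without KE metrics]{Birationally superrigid Fano threefolds over $\mbQ$ without K\"ahler--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct terminal Fano 3-fold hypersurfaces of index $1$ that are birationally superrigid over $\mbQ$, and $\bmu_7$-birationally superrigid over $\mbC$, but are not K-polystable. Thus the conjecture that birational rigidity implies K-stability fails in dimension three over non-closed fields and in the equivariant setting. We also show that these 3-folds are K-semistable and that their K-polystable degeneration is rational.
\end{abstract}

\maketitle
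\tableofcontents

The ground field $k$ has characteristic zero, and $\bk$ is its algebraic closure.

\section{Introduction}

\subsection{Birational rigidity and K-stability}

A Fano variety with terminal singularities and class group of rank one is \textit{birationally rigid} if it is birational to no other Mori fibre space. It is \textit{birationally superrigid} if every birational map from it to a Mori fibre space is an isomorphism. Superrigidity is a bound on the singularities of movable linear systems, while K-stability, which governs the existence of K\"ahler--Einstein (KE) metrics, is a bound on the average singularities of anticanonical divisors. Following work of Odaka and Okada \cite{OO}, Kim, Okada and Won proposed that the first kind of bound forces the second.

\begin{Conj}[{\cite[Conjecture 1.9]{KOW18}}] \label{conj}
Birational rigidity of a complex Fano variety implies its K-stability.
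\end{Conj}

The main general result in this direction has an extra hypothesis on the alpha invariant.

\begin{Thm}[\cite{SZ}] \label{thm:SZ}
A birationally superrigid complex Fano variety $X$ with $\alpha(X)\ge 1/2$ is K-stable.
\end{Thm}

Much of the evidence comes from the 95 families of Fano 3-fold weighted hypersurfaces of index $1$. Their quasismooth members are birationally rigid \cite{CPR,CP}. They are also K-stable: the proof was begun in \cite{KOW23}, continued in \cite{ST}, and completed by Campo and Okada \cite{CO}. Okada \cite{Okada} then verified Conjecture~\ref{conj} for all quasismooth 3-fold weighted complete intersections. Rigidity is also known for many members of the 95 families with further terminal singularities \cite{KOP,CCO}.

Birational rigidity is equally studied over non-closed fields and for actions of finite groups. It appears in these forms for generic fibres of Mori fibre spaces and for finite subgroups of Cremona groups. Here the conclusion to expect is K-polystability, since $\mbP^3$ is $G$-birationally superrigid for suitable groups $G$. The expectation is natural, because K-polystability can be tested equivariantly and over the field of definition \cite{Zhuang}. It holds for surfaces. Indeed, the only del Pezzo surfaces without a KE metric are the blow-ups of $\mbP^2$ in one or two points \cite{Tian}, and these never have invariant Picard number one.

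Cheltsov, Sarikyan and Zhuang \cite{CSZ} showed that a $G$-birationally superrigid Fano variety of high dimension can have arbitrarily small equivariant alpha invariant $\alpha_G$. They left open whether $\alpha_G\ge 1/2$ holds in dimension three, and expected that it does.

\subsection{A superrigid septic without a KE metric}

We show that superrigidity in this sense does not imply K-polystability in dimension three. The example lies in family \textnumero 5 of the 95 families.

\begin{Thm}[Main Theorem] \label{thm:main}
Let $X\subset\mbP(1,1,1,2,3)$ be the hypersurface over $\mbQ$ given by
\[
x(w^2+t^3+x^6)+y^7-2z^7=0,
\]
where $x,y,z,t,w$ have degrees $1,1,1,2,3$. Then $X$ is a Fano $3$-fold of index $1$ with terminal singularities, and the following hold.
\begin{enumerate}
\item Over $\mbQ$, it is $\mbQ$-factorial of Picard number $1$ and birationally superrigid.
\item $X_{\mbC}$ is $\bmu_7$-birationally superrigid, where $\bmu_7$ acts by multiplication on $y$.
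\item $X_{\mbC}$ is not K-polystable, and it admits no KE metric.
\end{enumerate}
\end{Thm}

This is a special case of a result about a family of septics.

\begin{Def} \label{def:special}
A \textit{special septic} is a hypersurface $X\subset\mbP(1,1,1,2,3)$ over $k$ defined by
\[
\msF=xg+h(y,z),\qquad g=w^2+t^3+tf_4(x,y,z)+f_6(x,y,z),
\]
where $f_i$ is a form of degree $i$, $h$ is a form of degree $7$ without multiple factors, and the affine variety $U=X\cap(x\ne0)$ is smooth. We set
\[
X_0\coloneqq\big(x(w^2+t^3)+h(y,z)=0\big)\subset\mbP(1,1,1,2,3).
\]
\end{Def}

\begin{Thm} \label{thm:general}
Let $X$ be a special septic. Then $X_{\bk}$ is a terminal Fano $3$-fold of index $1$, and the following hold.
\begin{enumerate}
\item The pair $(X_{\bk},\frac1n\mcM)$ is canonical for every movable linear system $\mcM\sim_{\mbQ}-nK_X$ on $X_{\bk}$.
\item Let $G\subset\GL_2(k)$ be a finite, possibly trivial, group acting on $y,z$ and fixing $\msF$. If $G\times\Gal(\bk/k)$ is transitive on the seven roots of $h$, then $X$ is $G$-birationally superrigid over $k$.
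\item $X_{\bk}$ is K-semistable but not K-polystable, and its K-polystable degeneration is $X_0$. Moreover $\alpha_G(X)\le 2/7$ for every finite group $G\subset\GL_2(k)$ fixing $\msF$.
\end{enumerate}
\end{Thm}

The last inequality gives a negative answer in dimension three to \cite[Question 1.5]{CSZ}. The variety $X_0$ is rational over $k$, since its equation is linear in $x$, and it does not depend on $f_4,f_6$. This has the following consequence for K-moduli.

\begin{Cor} \label{cor:moduli}
Suppose that $k$ has an extension of degree $7$; for example, $k$ is a number field or $\mbC(s)$. Then there are infinitely many pairwise non-birational, birationally superrigid Fano $3$-folds over $k$ that are strictly K-semistable and have one and the same $k$-rational $3$-fold as their K-polystable degeneration.
\end{Cor}

These results do not decide Conjecture~\ref{conj} over $\mbC$ with trivial group. A complex special septic satisfies the Noether--Fano condition for superrigidity, by Theorem~\ref{thm:general}(1). However, its class group has rank $7$, so it is a Mori fibre space only in the presence of a Galois or group action.

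The equation was chosen to make one anticanonical divisor as singular as possible. The divisor $(x=0)$ is a union of seven planes $\mbP(1,2,3)$ through a curve $C$ of degree $1/6$, so it has multiplicity $7$ along $C$. This is exactly enough to make the expected order of vanishing along $C$ equal to the log discrepancy $2$. On the other hand, a movable linear system does not contain these planes in its base locus, and restricting to one of them bounds its singularities along $C$. The closest earlier construction is in \cite[\S2]{CSZ}, where equations of the form $xw^2+f=0$ give superrigid varieties with alpha invariant close to $1/2$.

To exclude maximal centers we use isolating classes as in \cite{CPR}, Kawamata's theorem on quotient points \cite{Kawamata}, and Corti's method of restricting to a surface \cite{Corti00}. To prove that $X_0$ is K-polystable we use the bases compatible with two filtrations introduced by Abban and Zhuang \cite{AZ}.

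Section~\ref{sec:prelim} collects the results that we quote and describes the geometry of special septics. Section~\ref{sec:rigid} proves parts (1) and (2) of Theorem~\ref{thm:general}. Section~\ref{sec:K} proves part (3), the Main Theorem and Corollary~\ref{cor:moduli}.

\section{Preliminaries} \label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item Varieties, points and divisors are taken over $\bk$, unless $k$ is mentioned. Results quoted over $\mbC$ hold over $\bk$ by the Lefschetz principle.
\item A \textit{$\mbQ$-Fano variety} is a normal projective klt variety with ample anticanonical divisor. We do not assume that it is $\mbQ$-factorial.
\item For a prime divisor $E$ over $X$, we write $a_X(E)$ for its discrepancy and $A_X(E)=a_X(E)+1$ for its log discrepancy.
\end{itemize}

\subsection{The valuative criterion}

Let $X$ be a $\mbQ$-Fano 3-fold and let $E$ be a prime divisor on a model $f\colon\tilde X\to X$. Set
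\[
S_X(E)\coloneqq\frac1{(-K_X)^3}\int_0^\infty\vol(-f^*K_X-uE)\,du,\qquad
\beta_X(E)\coloneqq A_X(E)-S_X(E).
\]
A basis of a filtered vector space is \textit{compatible} with the filtration if each step of the filtration is spanned by basis vectors. By \cite{BJ}, $S_X(E)$ is the limit, over sufficiently divisible $m$, of the average of $\frac1m\ord_E$ on a basis of $H^0(X,-mK_X)$ compatible with $\ord_E$.

\begin{Thm} \label{thm:Kfacts}
Let $X$ be a $\mbQ$-Fano variety.
\begin{enumerate}
\item \textup{(\cite{Fujita,Li})} Suppose that the filtration by $\ord_E$ defines a test configuration of $X$ with $\mbQ$-Fano central fibre. Then its Donaldson--Futaki invariant is a positive multiple of $\beta_X(E)$. In particular, if $\beta_X(E)=0$ and the central fibre is not isomorphic to $X$, then $X$ is not K-polystable.
\item \textup{(\cite{LWX,Zhuang})} Suppose that $\mbG_m$ acts faithfully on $X$. Assume that $\beta_X(E)\ge0$ for every $\mbG_m$-invariant prime divisor $E$ over $X$, with equality only if $\ord_E$ is trivial on $\bk(X)^{\mbG_m}$, that is, only if $\ord_E$ is induced by the action or its inverse. Then $X$ is K-polystable.
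\item \textup{(\cite{BLX})} K-semistability is open in $\mbQ$-Gorenstein families of $\mbQ$-Fano varieties.
\item \textup{(\cite{Berman})} Over $\mbC$, if $X$ admits a KE metric, then it is K-polystable.
\end{enumerate}
\end{Thm}

The invariant $\alpha_G(X)$ is the infimum of the log canonical thresholds of the effective $G$-invariant $\mbQ$-divisors $D\sim_{\mbQ}-K_X$.

\subsection{Maximal centers}

\begin{Def}
Let $X$ be a terminal $\mbQ$-Fano 3-fold and let $\mcM\sim_{\mbQ}-nK_X$ be a movable linear system. A \textit{maximal center} of $\mcM$ is the center of an exceptional divisor $E$ over $X$ with $\ord_E\mcM>n\,a_X(E)$.
\end{Def}

Thus $(X,\frac1n\mcM)$ is canonical if and only if $\mcM$ has no maximal center. We need three local results.

\begin{Thm} \label{thm:local}
Let $X$ and $\mcM$ be as above, and let $M_1,M_2\in\mcM$ be general.
\begin{enumerate}
\item \textup{(\cite[\S3]{Corti00})} If a curve or a smooth point $Z$ is a maximal center, then $\mult_Z\mcM>n$. If $Z$ is a smooth point, then also $\mult_Z(M_1\cdot M_2)>4n^2$.
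\item \textup{(\cite{Kawamata})} Let $P$ be a point of type $\frac1r(1,a,r-a)$, and let $E$ be the exceptional divisor of the blow-up with weights $\frac1r(1,a,r-a)$. If a maximal center contains $P$, then $\ord_E\mcM>n/r$.
\item \textup{(Inversion of adjunction, \cite{Kawakita})} Let $S$ be a normal prime divisor on a normal variety $V$. Let $B$ be an effective $\mbQ$-divisor not containing $S$, with $K_V+S+B$ $\mbQ$-Cartier, and let $P\in S$. Then $(V,S+B)$ is log canonical at $P$ if and only if $(S,\operatorname{Diff}_S(B))$ is.
\end{enumerate}
\end{Thm}

Let $G$ be a finite group. A \textit{$G$-Mori fibre space over $k$} is an equivariant contraction $\pi\colon X'\to B$ of normal projective $G$-varieties over $k$ with the following properties: $\dim B<\dim X'$; $X'$ is terminal; every $G$-invariant Weil divisor on $X'$ defined over $k$ is $\mbQ$-Cartier; $-K_{X'}$ is $\pi$-ample; and the invariant relative Picard number over $k$ is $1$. A $G$-Mori fibre space $X$ over a point is \textit{$G$-birationally superrigid over $k$} if every equivariant birational map over $k$ from $X$ to a $G$-Mori fibre space is an isomorphism.

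The next lemma is the Noether--Fano inequality \cite{Corti95}. We recall the proof, since we need it in this generality.

\begin{Lem} \label{lem:NF}
Let $X$ be a terminal $\mbQ$-Fano $3$-fold over $k$ with an action of $G$. Suppose that $\Cl(X_{\bk})^{G\times\Gal(\bk/k)}$ has rank $1$, and that no movable linear system $\mcM\sim_{\mbQ}-nK_X$ has a maximal center. Then $X$ is $G$-birationally superrigid over $k$.
\end{Lem}

\begin{proof}
The rank condition makes $X$ a $G$-Mori fibre space over a point. Let $\phi\colon X\dashrightarrow X'$ be an equivariant birational map to a $G$-Mori fibre space $\pi\colon X'\to B$. Choose $n'>0$ and a very ample divisor $H$ on $B$ with invariant class, such that $\mcM'=|-n'K_{X'}+\pi^*H|$ is very ample. Its transform $\mcM$ on $X$ has invariant class, so $\mcM\sim_{\mbQ}-nK_X$ with $n>0$. On a common resolution $p\colon W\to X$, $q\colon W\to X'$ we have
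\[
K_W+\tfrac1n q^*\mcM'\sim_{\mbQ}\mathcal E,\qquad
K_W+\tfrac1{n'}q^*\mcM'\sim_{\mbQ}\tfrac1{n'}q^*\pi^*H+\mathcal E'.
\]
Here $\mathcal E$ is $p$-exceptional, and it is effective by hypothesis. The divisor $\mathcal E'$ is effective and contains every $q$-exceptional divisor.

Pushing the first relation to $X'$ and restricting to a general fibre of $\pi$ gives $n'\ge n$. Pushing the difference of the two relations to $X$ gives
\[
0\sim_{\mbQ}\big(\tfrac1n-\tfrac1{n'}\big)\mcM+\tfrac1{n'}p_*q^*\pi^*H+p_*\mathcal E'.
\]
The three terms are effective, so all vanish. Hence $B$ is a point and $\phi$ contracts no divisor.

The sum of the divisors contracted by $\phi^{-1}$ is invariant. If it were nonzero it would be ample, and its push-forward to $X$ could not vanish. So $\phi$ is an isomorphism in codimension $1$. It then identifies the anticanonical rings, and is an isomorphism.
\end{proof}

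\subsection{Geometry of special septics}

From now on $X$ is a special septic, $A$ is the class of $\mcO_X(1)$, and
\[
R\coloneqq\bk[x,y,z,t,w]/(\msF)=\bigoplus_{m\ge0}H^0(X,mA).
\]
Write $h=\ell_1\cdots\ell_7$ with linear forms $\ell_i$. We fix the following notation.
\begin{itemize}
\item $D_i\coloneqq(x=\ell_i=0)\cong\mbP(1,2,3)$. The divisor cut out on $X$ by $x$ is $D\coloneqq D_1+\dots+D_7$.
\item $C\coloneqq(x=y=z=0)=\mbP(2,3)$. It lies in every $D_i$, and it is the base locus of $|A|$.
\item $P_t,P_w\in C$ are the points where only $t$, respectively only $w$, is nonzero.
\item $Q\in C$ is the unique point with $w^2+t^3=0$.
\end{itemize}
We have $(A^3)=7/6$ and $(A^2\cdot D_i)=(A\cdot C)=1/6$.

\begin{Lem} \label{lem:sing}
The variety $X$ is a terminal $\mbQ$-Fano $3$-fold with $-K_X\sim A$, and $\Sing(X)=\{P_t,P_w,Q\}$. More precisely:
\begin{enumerate}
\item $P_t$ is of type $\frac12(1,1,1)$, with orbifold coordinates $y,z,w$;
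\item $P_w$ is of type $\frac13(1,1,2)$, with orbifold coordinates $y,z,t$;
\item $Q$ is the isolated $cA_6$ point $xu+h(y,z)=0$.
\end{enumerate}
The variety $X_0$ is a $\mbQ$-Fano $3$-fold with exactly four singular points.
\end{Lem}

\begin{proof}
The ambient space is smooth outside $P_t$ and $P_w$, and $U$ is smooth by assumption. Along $x=0$ we have $d\msF=g\,dx+dh$. Since $h$ has no multiple factor, this vanishes only at $Q$. At $P_t$ and $P_w$ we have $g\ne0$, so $x$ can be eliminated, which gives (1) and (2).

Near $Q$ we dehomogenize using $w/t$, which is a unit of degree $1$. The restriction of $g$ to $C$ has a simple zero at $Q$. Hence $x,y,z$ and $u\coloneqq g$ become local coordinates of the ambient space, and we get (3). These three singularities are terminal, and $-K_X\sim A$ by adjunction.

The same computation applies to $X_0$ along $x=0$. Its chart $x=1$ is $w^2+t^3+h(y,z)=0$, which is singular only at the origin. This equation is homogeneous of degree $42$ for the weights $(6,6,14,21)$ on $(y,z,t,w)$. Since $6+6+14+21>42$, the singularity is canonical.
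\end{proof}

\begin{Lem} \label{lem:Cl}
The group $\Cl(X_{\bk})$ is free with basis $D_1,\dots,D_7$. In particular $X$ has index $1$, and a Weil divisor $M\sim_{\mbQ}nA$ satisfies $n\in\mbZ$ and $M\sim nA$.
\end{Lem}

\begin{proof}
It suffices to show that $\mcO(U)$ is factorial and has only constant units. Give $y,z,t,w$ the weights $6,6,14,21$. Every term of $tf_4(1,y,z)+f_6(1,y,z)$ has weight at most $38$. So, homogenizing the equation of $U$ with a variable $s$ of weight $1$, we get a positively graded hypersurface ring $R'$ of dimension $4$ with
\[
R'[s^{-1}]=\mcO(U)[s^{\pm1}],\qquad R'/(s)=\bk[y,z,t,w]/(w^2+t^3+h).
\]
It follows that $R'$ is regular outside the origin. A local complete intersection that is factorial in codimension at most $3$ is factorial \cite[XI, 3.14]{SGA2}. As $R'$ is graded, it is factorial, and hence so is $\mcO(U)$. The element $s$ is prime, so the units of $R'[s^{-1}]$ are the constant multiples of powers of $s$. Hence the units of $\mcO(U)$ are constant.
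\end{proof}

\section{Exclusion of maximal centers} \label{sec:rigid}

The aim of this section is the following result.

\begin{Thm} \label{thm:nomax}
A movable linear system $\mcM\sim_{\mbQ}nA$ on a special septic has no maximal center.
\end{Thm}

By Lemma~\ref{lem:Cl}, $n$ is a positive integer and $\mcM\subset|nA|$. Let $M\in\mcM$ be a general member, defined by a polynomial $\phi$ of degree $n$. Choose coordinates with $\ell_1=y$. Since $M$ does not contain $D_1$, we have
\[
\bar\phi\coloneqq\phi(0,0,z,t,w)\ne0.
\]
Table~\ref{table:centers} lists the possible centers.

\begin{table}[h]
\caption{Possible maximal centers}
\label{table:centers}
\centering
\begin{tabular}{lll}
\toprule
Center & Method & Ref. \\
\midrule
contains $P_t$ or $P_w$ & restriction to $D_1$ & Lemma~\ref{lem:quot} \\
smooth point on $C$ & restriction to $D_1$ & Lemma~\ref{lem:onC} \\
smooth point off $C$ & $4n^2$-inequality & Lemma~\ref{lem:offC} \\
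curve & surfaces of degree at most $1$ & Lemma~\ref{lem:curve} \\
the point $Q$ & elliptic pencil on a member of $|A|$ & Lemma~\ref{lem:Q} \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Quotient points}

\begin{Lem} \label{lem:quot}
No maximal center contains $P_t$ or $P_w$.
\end{Lem}

\begin{proof}
Expand $\phi$ in the orbifold coordinates $y,z,t$ at $P_w$. In this chart $D_1$ is the divisor $y=0$, so the terms not involving $y$ form $\bar\phi(z,t,1)$. This polynomial is nonzero, and its monomials $z^it^j$ satisfy $i+2j\le n$. So the order of $M$ for the weights $\frac13(1,1,2)$ is at most $n/3$.

At $P_t$, the expansion in $y,z,w$ likewise contains a monomial $z^iw^j$ with $i+3j\le n$. So the order of $M$ for the weights $\frac12(1,1,1)$ is at most $n/2$. We conclude by Theorem~\ref{thm:local}(2).
\end{proof}

\subsection{Smooth points}

\begin{Lem} \label{lem:onC}
Let $P\in C$ be a smooth point of $X$. Then $\mult_PM\le n$. In particular $P$ is not a maximal center, and $\mult_CM\le n$.
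\end{Lem}

\begin{proof}
Write $\bar\phi=\sum_i z^i\psi_i(t,w)$ and choose $i$ with $\psi_i\ne0$. The form $\psi_i$ has degree $n-i$, so it vanishes at $P\in\mbP(2,3)$ to order at most $(n-i)/6$. Therefore
\[
\mult_PM\le\mult_P(M|_{D_1})\le i+\frac{n-i}6\le n. \qedhere
\]
\end{proof}

\begin{Lem} \label{lem:offC}
No point $P\notin C$ is a maximal center.
\end{Lem}

\begin{proof}
After a change of homogeneous coordinates, used only in this proof, we have $P=(1\!:\!0\!:\!0\!:\!0\!:\!0)$. The cubics $y^3,z^3,xt,w$ vanish at $P$ and have finitely many common zeros. Hence, for general $M_1,M_2\in\mcM$, there is a divisor $T\in|3A|$ through $P$ that contains no component of $M_1\cdot M_2$. Then
\[
\mult_P(M_1\cdot M_2)\le(T\cdot M_1\cdot M_2)=\tfrac72n^2<4n^2.
\]
As $P$ is a smooth point, Theorem~\ref{thm:local}(1) applies.
\end{proof}

\subsection{Curves}

\begin{Lem} \label{lem:curve}
No curve is a maximal center.
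\end{Lem}

\begin{proof}
Suppose that an irreducible curve $\Gamma$ is a maximal center, so that $\mult_\Gamma\mcM>n$. For general $M_1,M_2\in\mcM$ we get
\[
\tfrac76n^2=(A\cdot M_1\cdot M_2)>n^2(A\cdot\Gamma).
\]
By Lemma~\ref{lem:quot}, $A$ is Cartier along $\Gamma$. Hence $(A\cdot\Gamma)=1$.

We claim that $\Gamma$ lies on an irreducible surface $Y\subset X$ with $(A^2\cdot Y)\le1$. If $\Gamma\subset D$, we take one of the $D_i$. Otherwise $x$ has exactly one zero on the normalization of $\Gamma$, and this zero is simple. It lies over some $D_i$, so $\ell_i$ vanishes there too. Then $\ell_i/x$ has no pole on the normalization, and so equals a constant $c$. The divisor cut out on $X$ by $\ell_i-cx$ has the form $D_i+Y'$, where $Y'$ is effective and
\[
(A^2\cdot Y')=\tfrac76-\tfrac16=1.
\]
Since $\Gamma\not\subset D_i$, a component of $Y'$ contains $\Gamma$. This proves the claim.

A general $M\in\mcM$ does not contain $Y$. Therefore $\mult_\Gamma M\le(A\cdot M\cdot Y)\le n$, a contradiction.
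\end{proof}

\subsection{The $cA_6$ point}

Fix a general $M\in\mcM$; it is reduced. Then choose a general $S\in|A|$, given by $y=ax+bz$. Eliminating $y$, we obtain
\[
S=(xg'+cz^7=0)\subset\mbP(1,1,2,3),\qquad g'=w^2+t^3+tf_4'(x,z)+f_6'(x,z),
\]
with $c=h(b,1)\ne0$. The surface $S$ is smooth outside $C$ by Bertini's theorem, and it is quasismooth along $C\setminus\{Q\}$. At $Q$ it has the $A_6$ singularity $xu+cz^7=0$, where now $u=g'$. In particular $S$ is normal and $\mbQ$-factorial.

Since $x/z=-cz^6/g'$, the map $\lambda\coloneqq z/x\colon S\dashrightarrow\mbP^1$ is regular outside $Q$. Let $\pi\colon\tilde S\to S$ be its graph. Near $Q$ this is the blow-up of the ideal $(x,z)$.

\begin{Lem} \label{lem:surface}
We have $K_{\tilde S}=\pi^*K_S$. For each $P\in\pi^{-1}(Q)$ there are an irreducible non-exceptional curve $\Lambda\ni P$ and an integer $r\in\{1,6\}$ such that
\begin{enumerate}
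\item $(\Lambda^2)=0$ and $(\pi^*A\cdot\Lambda)=1/r$;
\item $\Lambda$ is smooth at $P$, and $\operatorname{Diff}_\Lambda(0)$ has coefficient $1-1/r$ at $P$.
\end{enumerate}
\end{Lem}

\begin{proof}
In the chart $z=\lambda x$ the equation of $\tilde S$ is $u=-c\lambda^7x^6$. So $x,\lambda$ are coordinates, and the exceptional curve is $x=0$. The generator $dx\wedge dz/x$ of $\omega_S$ pulls back to $dx\wedge d\lambda$. In the other chart, $x=x'z$, the equation is $x'u+cz^6=0$. It contains one further point of $\pi^{-1}(Q)$, namely the origin, which is an $A_5$ point. Hence $\pi$ is crepant.

Let $\Lambda$ be the reduced fibre of $\lambda\colon\tilde S\to\mbP^1$ through $P$. Then $(\Lambda^2)=0$.

If $\lambda(P)=\lambda_0$ is finite, then $\Lambda$ is the proper transform of the curve
\[
z-\lambda_0x=g'+c\lambda_0^7x^6=0.
\]
This is a Weierstrass sextic in $\mbP(1,2,3)$, so it is irreducible of degree $1$. Both $\tilde S$ and $\Lambda$ are smooth at $P$, and we take $r=1$.

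If $\lambda(P)=\infty$, then $\Lambda$ is the proper transform of $C$, which has degree $1/6$. Near $P$ it is the toric boundary curve $x'=z=0$ of the $A_5$ point. The different has coefficient $5/6$ there, and we take $r=6$.
\end{proof}

\begin{Lem} \label{lem:Q}
The point $Q$ is not a maximal center.
\end{Lem}

\begin{proof}
We first check that all coefficients of $\frac1nM|_S$ are at most $1$. The system $|A|$ is free outside $C$, so $M|_S$ is reduced outside $C$ by Bertini's theorem. At the generic point of $C$ the maximal ideal $\mathfrak m$ of $X$ is generated by $y,z$, and $x=-h/g\in\mathfrak m^7$. For general $b$, the form $y-bz$ does not divide the initial form of $\phi$. Hence the coefficient of $C$ in $M|_S$ is $\mult_CM$, which is at most $n$ by Lemma~\ref{lem:onC}.

Let $P\in\pi^{-1}(Q)$, and take $\Lambda$ and $r$ from Lemma~\ref{lem:surface}. Write
\[
\tfrac1n\pi^*(M|_S)=\gamma\Lambda+\Omega,
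\]
where $\Omega$ is effective and does not contain $\Lambda$. We have just shown that $\gamma\le1$. Since $(\Lambda^2)=0$,
\[
(\Omega\cdot\Lambda)_P\le(\Omega\cdot\Lambda)=(\pi^*A\cdot\Lambda)=1/r.
\]
So $\operatorname{Diff}_\Lambda(\Omega)$ has coefficient at most $1$ at $P$. By Theorem~\ref{thm:local}(3), $(\tilde S,\Lambda+\Omega)$ is log canonical at $P$, and hence so is $(\tilde S,\gamma\Lambda+\Omega)$.

As $P$ was arbitrary and $\pi$ is crepant, $(S,\frac1nM|_S)$ is log canonical at $Q$. By Theorem~\ref{thm:local}(3) again, $(X,S+\frac1nM)$ is log canonical at $Q$. The divisor $S$ is Cartier at $Q$ and contains $Q$. So every divisor $E$ with center $Q$ satisfies
\[
\tfrac1n\ord_EM\le A_X(E)-\ord_ES\le a_X(E). \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:nomax}, which is Theorem~\ref{thm:general}(1).

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
The group $G\times\Gal(\bk/k)$ permutes $D_1,\dots,D_7$ transitively. By Lemma~\ref{lem:Cl}, the invariant part of $\Cl(X_{\bk})$ is $\mbZ A$. The assertion follows from Theorem~\ref{thm:nomax} and Lemma~\ref{lem:NF}.
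\end{proof}

\section{K-stability of special septics} \label{sec:K}

This section proves Theorem~\ref{thm:general}(3). Set $g_0\coloneqq w^2+t^3$ and
\[
R^0\coloneqq\bk[x,y,z,t,w]/(xg_0+h)=\bigoplus_{m\ge0}H^0(X_0,-mK_{X_0}).
\]
This is a domain with fraction field $\bk(y,z,t,w)$. Besides the degree $m$, it is graded by the \textit{weight} $j$, where
\[
\wt(x,y,z,t,w)=(7,1,1,0,0).
\]
We write $R^0_{m,j}$ for the bigraded pieces. The weight defines a faithful $\mbG_m$-action on $X_0$.

\subsection{A basis of the anticanonical ring}

Fix any linear coordinates $y,z$. Let $e\in\{0,1\}$ be the multiplicity of $y$ as a factor of $h$, and let $\mathfrak B$ be the set of monomials in $y,z$ not divisible by $y^ez^{7-e}$. Fix also any homogeneous basis $\mathfrak A$ of $\bk[t,w]$.

\begin{Lem} \label{lem:basis}
The elements $x^i\psi b$, with $i\ge0$, $\psi\in\mathfrak A$ and $b\in\mathfrak B$, form a basis of $R^0$. On the basis elements of degree $m$, the averages of
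\[
i/m,\qquad \deg\psi/m,\qquad \deg b/m
\]
tend to $1/4$, $1/2$ and $1/4$, respectively, as $m\to\infty$. In particular the average of $j/m$ tends to $2$.
\end{Lem}

\begin{proof}
The monomial $y^ez^{7-e}$ is the term of $h$ of least order in $y$. So $\mathfrak B$ is a basis of $\bk[y,z]$ as a module over $\bk[h]$. The first assertion follows, because
\[
R^0=\bk[x,t,w]\otimes_{\bk[h]}\bk[y,z],
\]
where $h$ acts on the first factor as $-xg_0$.

The set $\mathfrak B$ has seven elements in each degree at least $6$, and $\mathfrak A$ has $p/6+O(1)$ elements of degree $p$. Hence the distribution of $(i,\deg\psi,\deg b)/m$ tends to the probability measure on the triangle $\{u_1+u_2+u_3=1,\ u_l\ge0\}$ with density proportional to $u_2$. Its barycenter is $(1/4,1/2,1/4)$. Finally $j=7i+\deg b$, and $7/4+1/4=2$.
\end{proof}

\subsection{Failure of K-polystability}

Let $E_C$ be the exceptional divisor of the blow-up of $X$ at the generic point of $C$. Then $A_X(E_C)=2$.

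\begin{Prop} \label{prop:notps}
We have $S_X(E_C)=2$, and $X$ is not K-polystable.
\end{Prop}

\begin{proof}
Filter $R$ by the ideals generated by the monomials of weight at least $j$. The part of $\msF$ of least weight is $xg_0+h$, so the associated graded ring is $R^0$. Since $R^0$ is a domain, the filtration comes from a valuation $v$. We have $v(t)=v(w)=0$, $v(y)=v(z)=1$ and $v(x)=7$, and the initial forms of $y,z,t,w$ are algebraically independent. So $v$ has center $C$, and it is the order of vanishing along the ideal $(y,z)$ at the generic point of $C$. That is, $v=\ord_{E_C}$.

Lemma~\ref{lem:basis} now gives $S_X(E_C)=2$, so $\beta_X(E_C)=0$. The test configuration of the filtration is
\begin{equation} \label{eq:tc}
\big(s^{-7}\msF(s^7x,sy,sz,t,w)=0\big)\subset\mbP(1,1,1,2,3)\times\mbA^1_s,
\end{equation}
and its central fibre is $X_0$. By Lemma~\ref{lem:sing}, $X_0$ is a $\mbQ$-Fano variety with four singular points, whereas $X$ has three. We conclude by Theorem~\ref{thm:Kfacts}(1).
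\end{proof}

\subsection{K-polystability of the central fibre}

Let $\Pi\coloneqq\mbP^1\times\mbP^1$, with coordinates $(t^3\!:\!w^2)$ and $(y\!:\!z)$. The function $\theta\coloneqq zt/w$ has degree $0$ and weight $1$, and
\[
\bk(X_0)^{\mbG_m}=\bk(\Pi),\qquad \bk(X_0)=\bk(\Pi)(\theta).
\]
If $f\in\bk(y,z,t,w)$ is nonzero and bihomogeneous, then $f^6$ is a rational section of a line bundle on $\Pi$. We set $\dv_\Pi f\coloneqq\frac16\dv(f^6)$. Let $T,W,N\subset\Pi$ be the three disjoint rulings $t^3=0$, $w^2=0$ and $g_0=0$. Then
\[
\dv_\Pi t=\tfrac13T,\qquad \dv_\Pi w=\tfrac12W,\qquad \dv_\Pi x=(h=0)-N.
\]
We put
\[
\Delta\coloneqq\tfrac23T+\tfrac12W+N.
\]

Let $E$ be a $\mbG_m$-invariant prime divisor over $X_0$, and let $\mu$ be the restriction of $\ord_E$ to $\bk(\Pi)$. The valuation $\mu$ is trivial or divisorial. Its log discrepancy $A_\Pi(\mu)$ is zero in the first case and positive in the second.

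Since $E$ is invariant, a union of compatible bases of the weight spaces $R^0_{m,j}$ is a basis of $R^0_m$ compatible with $\ord_E$. For any such basis $f_1,\dots,f_{d_m}$, set
\[
B_m\coloneqq\frac1{md_m}\sum_{l=1}^{d_m}\dv_\Pi f_l.
\]
Each $f_l$ has a pole only along $N$, of order at most $m$. So $\Delta+B_m$ is effective.

\begin{Lem} \label{lem:beta}
We have $\beta_{X_0}(E)=A_\Pi(\mu)-\lim_{m}\mu(\Delta+B_m)$.
\end{Lem}

\begin{proof}
For bihomogeneous $f$, let $\ord_Ef$ denote the order along $E$ of the divisor of $f$ on $X_0$. The difference $\ord_Ef-\mu(\dv_\Pi f)$ is additive in $f$ and vanishes in bidegree $(0,0)$. So it is a linear function $\xi(m,j)$ of the bidegree. By the last assertion of Lemma~\ref{lem:basis},
\[
S_{X_0}(E)=\lim_m\mu(B_m)+\xi(1,2).
\]

Next let $f_0\coloneqq yztw/g_0$, which has bidegree $(1,2)$. The divisor $\Delta+\dv_\Pi f_0$ is the toric boundary of $\Pi$. Let $\eta$ be the invariant 2-form of the torus of $\Pi$. The canonical module of $R^0$ is generated by
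\[
\frac{dy\wedge dz\wedge dt\wedge dw}{g_0}=f_0\,\frac{dy}y\wedge\frac{dz}z\wedge\frac{dt}t\wedge\frac{dw}w.
\]
Hence the divisor of $\eta\wedge d\theta/\theta$ on $X_0$ is minus the divisor of $f_0$.

By invariance, $\ord_E$ is a monomial extension of $\mu$ to $\bk(\Pi)(\theta)$. So its log discrepancy with respect to $\eta\wedge d\theta/\theta$ equals that of $\mu$ with respect to $\eta$:
\[
A_{X_0}(E)-\ord_Ef_0=A_\Pi(\mu)-\mu(\Delta+\dv_\Pi f_0).
\]
Thus $A_{X_0}(E)=A_\Pi(\mu)-\mu(\Delta)+\xi(1,2)$. Subtracting the formula for $S_{X_0}(E)$ proves the lemma.
\end{proof}

\begin{Prop} \label{prop:X0}
We have $\beta_{X_0}(E)\ge\frac5{24}A_\Pi(\mu)$. Consequently $X_0$ is K-polystable.
\end{Prop}

\begin{proof}
If $\mu$ is trivial, both sides vanish by Lemma~\ref{lem:beta}. Otherwise, choose a closed point $P$ in the center of $\mu$ on $\Pi$. Choose the coordinates $y,z$ so that $P$ lies on the ruling $L\coloneqq(y=0)$. Note that $L$ is transversal to $T$, $W$ and $N$. The flag $P\in L$ defines a valuation $\nu=(\nu_1,\nu_2)$, ordered lexicographically, by
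\[
\nu_1(f)\coloneqq\ord_L(\dv_\Pi f),\qquad
\nu_2(f)\coloneqq\big((\dv_\Pi f-\nu_1(f)L)\cdot L\big)_P.
\]

We first compute the average of $\nu$. The forms of degree $p$ in $t,w$ are the products of a fixed monomial $t^aw^{a'}$, with $a\le2$ and $a'\le1$, and the binary forms in $t^3,w^2$ of some degree $d=p/6+O(1)$. So we may choose $\mathfrak A$ such that $\nu_2$ takes the values $\varepsilon,\varepsilon+1,\dots,\varepsilon+d$ on its elements of degree $p$, where $0\le\varepsilon<1$. The average of these values is $p/12+O(1)$.

For a basis element $f=x^i\psi b$ of Lemma~\ref{lem:basis} we have
\[
\nu_1(f)=ei+\ord_yb\le i+\deg b,\qquad
\nu_2(f)=\begin{cases}\nu_2(\psi)-i,&P\in N,\\ \nu_2(\psi),&P\notin N.\end{cases}
\]
Within a given bidegree $(m,j)$, these values are distinct. Indeed, $j$ and $\nu_1(f)$ determine the monomial $(y^ez^{7-e})^ib$, and hence $i$ and $b$. Then $m$ and $\nu_2(f)$ determine $\psi$. So this basis is compatible with $\nu$ on each $R^0_{m,j}$. By Lemma~\ref{lem:basis}, the average of $\nu_1/m$ is at most $1/2+o(1)$. The average of $\nu_2/m$ tends to $1/24-1/4$ if $P\in N$, and to $1/24$ otherwise.

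Two filtrations of a finite-dimensional vector space have a common compatible basis (see \cite[\S3]{AZ}). We form $B_m$ from bases of the $R^0_{m,j}$ compatible with both $\ord_E$ and $\nu$. The averages of $\nu_1,\nu_2$ are the same on all bases compatible with $\nu$. Therefore
\[
\Delta+B_m=\gamma_mL+\Omega_m,\qquad \gamma_m\le\tfrac12+o(1),
\]
where $\Omega_m$ is effective and does not contain $L$. The limit of $(\Omega_m\cdot L)_P$ is given in Table~\ref{table:flag}.

\begin{table}[h]
\caption{Local intersection numbers on $\Pi$}
\label{table:flag}
\centering
\begin{tabular}{lccc}
\toprule
Point & $(\Delta\cdot L)_P$ & average of $\nu_2/m$ & $\lim(\Omega_m\cdot L)_P$ \\
\midrule
$P\in T$ & $2/3$ & $1/24$ & $17/24$ \\
$P\in W$ & $1/2$ & $1/24$ & $13/24$ \\
$P\in N$ & $1$ & $-5/24$ & $19/24$ \\
other & $0$ & $1/24$ & $1/24$ \\
\bottomrule
\end{tabular}
\end{table}

Let $0<c<24/19$ be rational. For large $m$ we have $c\gamma_m\le1$ and $c(\Omega_m\cdot L)_P\le1$. By Theorem~\ref{thm:local}(3), the pair $(\Pi,c(\Delta+B_m))$ is log canonical at $P$. So $\mu(\Delta+B_m)\le A_\Pi(\mu)/c$. Letting $m\to\infty$ and then $c\to24/19$, we obtain the inequality from Lemma~\ref{lem:beta}. The last assertion follows from Theorem~\ref{thm:Kfacts}(2).
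\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:general}(3)]
The central fibre of \eqref{eq:tc} is K-polystable by Proposition~\ref{prop:X0}, and all other fibres are isomorphic to $X$. So $X$ is K-semistable by Theorem~\ref{thm:Kfacts}(3), and $X_0$ is its K-polystable degeneration. By Proposition~\ref{prop:notps}, $X$ is not K-polystable. Finally, $D\in|-K_X|$ is invariant and $\ord_{E_C}D=7$. Hence $\alpha_G(X)\le 2/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The affine hypersurface $w^2+t^3+1+y^7-2z^7=0$ is smooth, so $X$ is a special septic. The form $y^7-2z^7$ is irreducible over $\mbQ$, and over $\mbC$ the group $\bmu_7$ permutes its roots transitively. So (1) and (2) follow from Lemma~\ref{lem:Cl} and Theorem~\ref{thm:general}(2). Assertion (3) follows from Proposition~\ref{prop:notps} and Theorem~\ref{thm:Kfacts}(4).
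\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
Fix an irreducible form $h\in k[y,z]$ of degree $7$. The pairs $(f_4,f_6)$ form an affine space of dimension $15+28=43$. By generic smoothness, applied to the coefficient of $x^6$ in $f_6$, a dense open subset of it consists of special septics. By Theorem~\ref{thm:general}, each $k$-point of this subset gives a 3-fold that is birationally superrigid over $k$ and strictly K-semistable, with K-polystable degeneration $X_0$.

If two of these 3-folds are birational over $k$, then they are isomorphic. An isomorphism preserves the anticanonical ring, so it is induced by a graded automorphism of $\bk[x,y,z,t,w]$. These automorphisms form a group of dimension $9+7+14=30$. Hence each isomorphism class lies in a subvariety of dimension at most $30$. The $k$-points of the open subset are Zariski dense, so they fall into infinitely many classes.
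\end{proof}

\end{document}
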